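# An elementary proof of the threading formula for the Frobenius homomorphism of stated SLₙ-skein modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim, Lê and Wang proved that the Frobenius homomorphism of stated $\mathrm{SL}_n$-skein modules threads a power elementary polynomial along each knot. We prove their theorem in full, including the existence of the homomorphism, without representation theory. The formula follows from two facts: a cocommutative polynomial in a quantum matrix is determined by its diagonal part, and a threaded knot opened at a marking is such a polynomial.

## 1. The theorem

Fix $n\ge2$. For $\hat q\in\mathbb C^\times$ put $q=\hat q^{2n^2}$. Fractional powers of $q$ mean the corresponding powers of $\hat q$. Write $[m]=q^{m-1}+q^{m-3}+\dots+q^{1-m}$.

Throughout, $M$ is an *essentially marked* 3-manifold: an oriented 3-manifold with disjoint oriented intervals (markings) in its boundary, at least one on each component of $M$. Let $\mathscr S_q(M)$ be its stated $\mathrm{SL}_n$-skein module at $\hat q$ [LS]. It is spanned by framed oriented webs with $n$-valent sinks and sources, whose endpoints lie on the markings and carry states in $\{1,\dots,n\}$. Each defining relation is supported in a small ball. The four that we use explicitly are recalled in §3.

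Let $\hat\omega$ be any root of unity, let $N$ be the order of $\omega^2$, and put $\hat\eta=\hat\omega^{N^2}$. If $N$ is odd then $\eta=\omega^N$. If $N$ is even then $\omega^N=-1$ and $\eta=1$. In both cases
$$\eta=\pm1,\qquad(-\omega)^N=-\eta.\tag{1}$$

A *string link* is a stated web $\beta$ all of whose components are arcs. Its *cable* $\beta^{(N)}$ replaces each stated arc by $N$ parallel copies in the framing direction.

For $1\le k\le n$, let $a_k'$ be the planar web in the annulus with one source and one sink, joined by $k$ edges running in the direction of the core and $n-k$ edges running the other way round. When $[n]!\neq0$, put
$$a_k=\frac{(-1)^{s_k}}{[k]!\,[n-k]!}\,a_k',\qquad s_k=\binom k2+\binom{n-k}2 .$$
For a framed oriented knot $K$ and $f\in\mathbb C[y_1,\dots,y_n]$, the *threading* $K^{[f]}$ is $f(a_1,\dots,a_n)$ placed along $K$. Products are concentric copies. We will see that $K^{[y_1]}=K$ and that one may set $y_n=1$.

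Let $e_k$ be the elementary symmetric polynomials in $x_1,\dots,x_n$. Define $P_{N,k}$ by
$$e_k(x_1^N,\dots,x_n^N)=P_{N,k}(e_1,\dots,e_n).$$
Put $\psi f=f(P_{N,1},\dots,P_{N,n})$ and $\bar P_{N,k}=P_{N,k}|_{y_n=1}$.

**Theorem** (Kim–Lê–Wang).

**(a)** *There is a unique linear map $\Phi:\mathscr S_\eta(M)\to\mathscr S_\omega(M)$ with $\Phi(\beta)=\beta^{(N)}$ for every string link $\beta$.*

**(b)** *Suppose $[n]!\ne0$ at $q=\omega$. Let a string link $\beta$ and framed oriented knots $K_1,\dots,K_r$ be pairwise disjoint. For all polynomials $f_1,\dots,f_r$,*
$$\Phi\big(\beta\cup K_1^{[f_1]}\cup\dots\cup K_r^{[f_r]}\big)=\beta^{(N)}\cup K_1^{[\psi f_1]}\cup\dots\cup K_r^{[\psi f_r]}.$$
*In particular, $\Phi(K)=K^{[\bar P_{N,1}]}$ and $\Phi(K^{[y_k]})=K^{[\bar P_{N,k}]}$.*

Part (b) contains all of the main theorem of [KLW] (Theorem 1.2, stated fully as Theorem 8.5). Part (a) is the definition of $\Phi$ used there.

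### Previous work

The case $n=2$ is due to Bonahon and Wong [BW], with later proofs and extensions in [Le, BL, HT]. Higgins [Hi] treated $n=3$ for orders prime to 6. Bonahon and Higgins [BH] conjectured the general formula. Part (a) was proved by Wang [Wa] for orders prime to $2n$, by Karuo and Wang [KW] for surfaces, and in general in [KLW].

The only proof of (b) for all $n$ that I know is that of [KLW]. It uses:

- Lusztig's modified quantum group, its canonical basis pairing and its simple modules;
- Lusztig's Frobenius map, and a proof that this map is dual to $u_{ij}\mapsto u_{ij}^N$;
- the determination of the skein algebra of the annulus by Queffelec–Rose and Poudel;
- the injectivity of cutting homomorphisms.

That paper also reports that Bonahon and Higgins have another proof of identity (6) below, which I have not seen.

### What is new

The new contribution is the proof, which derives (b) without any of these four inputs. A degree argument (Lemma 1) replaces the first two. An explicit linear map $\tau$ from quantum matrices to skeins (§4) replaces the other two.

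Given (a), part (b) needs only textbook facts about quantum matrices and four defining skein relations. We prove (a) in §5, using in addition a structure theorem of Lê and Sikora that holds for every $q$. No result about Frobenius maps is assumed.

## 2. Quantum matrices

For a word $\mathbf i=i_1\cdots i_m$, let $\ell(\mathbf i)$ be the number of pairs $s<t$ with $i_s>i_t$. Summing over the orderings of an $m$-element set gives
$$\sum q^{2\ell(\mathbf i)}=q^{\binom m2}[m]!.\tag{2}$$
Summing over the distinct rearrangements of a nonconstant word of length $N$ gives
$$\sum\omega^{-2\ell(\mathbf i)}=0.\tag{3}$$
Indeed, this sum is a Gaussian multinomial coefficient whose numerator contains $1-\omega^{-2N}$ and whose denominator is nonzero.

The algebra $A_q$ has generators $u_{ij}$, $1\le i,j\le n$. Its relations, for $i<k$ and $j<l$, are
$$\begin{gathered}u_{ij}u_{il}=qu_{il}u_{ij},\qquad u_{ij}u_{kj}=qu_{kj}u_{ij},\qquad u_{il}u_{kj}=u_{kj}u_{il},\\ u_{ij}u_{kl}-u_{kl}u_{ij}=(q-q^{-1})u_{il}u_{kj}.\end{gathered}\tag{4}$$
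The first relation holds in every row and the second in every column. Write $u_{\mathbf{ij}}=u_{i_1j_1}\cdots u_{i_mj_m}$.

We use the following standard facts [PW; KS, §9.2]. The lexicographically ordered monomials form a basis of $A_q$. It is a bialgebra with $\Delta u_{ij}=\sum_ku_{ik}\otimes u_{kj}$. Its quantum minors $[I|J]$ satisfy
$$\sum_{\mathbf j}(-q)^{\ell(\mathbf j)}u_{\mathbf{ij}}=(-q)^{\ell(\mathbf i)}[I|J],\qquad\Delta[I|J]=\sum_L[I|L]\otimes[L|J],\tag{5}$$
where $\mathbf i$ is any ordering of $I$ and $\mathbf j$ runs over the orderings of $J$.

An element $g$ is *cocommutative* if $\Delta g$ is fixed by the flip of tensor factors. Such elements form a subalgebra, which by (5) contains
$$D_k=\sum_{|I|=k}[I|I].$$
The algebra map $\operatorname{diag}:A_q\to\mathbb C[x_1,\dots,x_n]$, $u_{ij}\mapsto\delta_{ij}x_i$, sends $D_k$ to $e_k$.

**Lemma 1.** *For any $q\neq0$, a cocommutative $g\in A_q$ with $\operatorname{diag}g=0$ is zero.*

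Statements of this kind are known from the classification of cocommutative elements; see [DL] away from roots of unity and [Do, Zh] at roots of unity. We give a direct proof. Its first step is the familiar density of the big cell [PW].

*Proof.* Let $A^-$ be the quotient of $A_q$ by the $u_{ij}$ with $i<j$, and $A^+$ the quotient by those with $i>j$. Rewriting by (4) preserves the property of containing a letter above the diagonal, and likewise below. So the surviving ordered monomials form bases of $A^\pm$.

*Step 1: the map $\theta:A_q\to A^-\otimes A^+$ induced by $\Delta$ is injective.* Compare monomials by the exponent of $u_{nn}$, then of $u_{n,n-1}$, and so on down to $u_{11}$. In $A^-\otimes A^+$, compare first factors first. The correction term $u_{il}u_{kj}$ in (4) is smaller than $u_{ij}u_{kl}$, so leading exponents add under multiplication.

The leading term of $\theta(u_{ij})=\sum_{k\le\min(i,j)}u_{ik}\otimes u_{kj}$ is the one with $k=\min(i,j)$. Hence the image of the ordered monomial with exponents $(m_{ij})$ has leading exponents $(m^-,m^+)$ satisfying
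$$m^-_{ij}=m_{ij}\ \ (i>j),\qquad m^+_{ij}=m_{ij}\ \ (i<j),\qquad m^-_{ii}=\sum_{j\ge i}m_{ij}.$$
These determine $(m_{ij})$, so $\theta$ is injective.

*Step 2.* Give $A_q$ two gradings, $\operatorname{row}(u_{ij})=i$ and $\operatorname{col}(u_{ij})=j$. Expand $\Delta g$ in the monomial basis. Every term $x\otimes y$ has $\operatorname{col}x=\operatorname{row}y$. By cocommutativity $y\otimes x$ also occurs, so $\operatorname{col}y=\operatorname{row}x$.

Suppose $g\ne0$, and let $g_0$ be its nonzero component of least row degree. Then $\Delta g_0$ consists of the terms of $\Delta g$ with $\operatorname{row}x$ least. For such a term $\operatorname{row}y\ge\operatorname{row}x$, because $y\otimes x$ occurs in $\Delta g$. Therefore
$$\operatorname{col}x\ge\operatorname{row}x,\qquad\operatorname{row}y\ge\operatorname{col}y.$$
So $x$ vanishes in $A^-$ unless all its letters are diagonal, and the same holds for $y$ in $A^+$.

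The purely diagonal terms are given by $(\operatorname{diag}\otimes\operatorname{diag})\Delta g_0$. This is obtained from $\operatorname{diag}g_0$ by substituting $x_i\otimes x_i$ for $x_i$. But $\operatorname{diag}g_0=0$, since $\operatorname{diag}$ respects the row grading. Thus $\theta(g_0)=0$, contradicting Step 1. ∎

Applying the lemma to commutators shows that the $D_k$ commute. Write $f(D)=f(D_1,\dots,D_n)$.

**Proposition 2.** *The rule $F(u_{ij})=u_{ij}^N$ defines a bialgebra map $F:A_\eta\to A_\omega$, and for every polynomial $f$,*
$$F(f(D))=(\psi f)(D).\tag{6}$$

*Proof.* The first assertion goes back to [PW]. The first three relations of (4) are preserved because $\omega^{N^2}=\eta$. For the fourth, write $a,b,c,d$ for $u_{ij},u_{il},u_{kj},u_{kl}$. Then
$$a^Nd-da^N=(\omega-\omega^{-1})\sum_{t=0}^{N-1}\omega^{2t}\,bc\,a^{N-1}=\omega^{-1}(\omega^{2N}-1)\,bc\,a^{N-1}=0.$$
So $a^N$ and $d^N$ commute, as required since $\eta=\eta^{-1}$.

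The summands $z_k=u_{ik}\otimes u_{kj}$ of $\Delta u_{ij}$ satisfy $z_kz_l=\omega^2z_lz_k$ for $k<l$. By (3), $\Delta(u_{ij}^N)=\sum_ku_{ik}^N\otimes u_{kj}^N$. The counit is clearly preserved, so $F$ is a bialgebra map.

Both sides of (6) are therefore cocommutative. Both have diagonal part $f(e_1,\dots,e_n)$ evaluated at $(x_1^N,\dots,x_n^N)$. Lemma 1 finishes the proof. ∎

## 3. The boundary relations

We draw diagrams with the framing towards the reader and the marked boundary as a wall on the right. Endpoints are read up the page, and their heights decrease in this order. In a local identity, $(\mathbf s)$ denotes parallel strands running into the wall with word of states $\mathbf s$. Put
$$\bar i=n+1-i,\qquad\mathbf i^*=\bar i_m\cdots\bar i_1,\qquad c_i=q^{\frac{n-1}{2n}}(-q)^{n-i},\qquad c_{\mathbf i}=c_{i_1}\cdots c_{i_m}.$$
Let $v(\mathbf s)=q^{(1-n)(2n+1)/4}(-q)^{\ell(\mathbf s)}$ if $\mathbf s$ is an ordering of $\{1,\dots,n\}$, and $v(\mathbf s)=0$ otherwise. Note that $v(\mathbf s^*)=v(\mathbf s)$.

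The defining relations at the wall [LS] are the following, for either orientation.

- **(Vertex)** A vertex with all its edges on the left equals $\sum_{\mathbf s}v(\mathbf s)\,(\mathbf s)$.
- **(Cup)** A trivial arc $\subset$ with states $ij$ equals $\delta_{i,\bar j}\,c_j$.
- **(Cap)** A strand $\supset$ turning back just before the wall equals $\sum_ic_i^{-1}(i\,\bar i)$.
- **(Cross)** A positive crossing of two equally directed strands, with states $ij$, equals
$$q^{-1/n}\big(q^{\delta_{ij}}(ji)+\delta_{i<j}(q-q^{-1})(ij)\big).$$
In this crossing the overstrand ends at the first, higher, endpoint.

String links span $\mathscr S_q(M)$. To see this, pull each vertex to a marking and apply (Vertex), then do the same with each circle and (Cap). This gives the uniqueness in (a).

For a string link diagram $\beta$ on a surface, let $|\beta|$ be its number of arcs. Let $\beta^{\langle N\rangle}$ be its *flat cable*, in which the $N$ copies are drawn side by side and the heights follow our convention.

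**Lemma 3.** *Put $\zeta=\omega^{(1-1/n)\binom N2}$. Then $\beta^{(N)}=\zeta^{|\beta|}\beta^{\langle N\rangle}$ in $\mathscr S_\omega$, and $c_i(\eta)=\zeta\,c_i(\omega)^N$.*

*Proof.* Tilt each stack of $N$ arcs so that higher copies lie to the right of the direction of travel. Where the arcs arrive at the wall, the heights follow our convention. Where they leave it, the order is reversed. Restoring it creates $\binom N2$ positive crossings with equal states, each worth $\omega^{1-1/n}$ by (Cross). The second formula follows from (1). ∎

## 4. Proof of (b)

Join a knot $K$ to a marking by a path. A neighbourhood $U$ of the union is a thickened annulus with one wall. Draw $K$ counterclockwise, so that it forms a cap near the wall. Let $\gamma$ be the arc obtained by opening this cap.

Let $\gamma_m$ consist of $m$ copies of $\gamma$ side by side. Along the wall we read the heads of copies $1,\dots,m$, and then the tails of copies $m,\dots,1$. For words $\mathbf i,\mathbf j$ of length $m$, define
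$$\tau(u_{\mathbf{ij}})=c_{\mathbf i}^{-1}\,\gamma_m(\mathbf j\,\mathbf i^*).$$

**Lemma 4.** *This defines a linear map $\tau:A_q\to\mathscr S_q(U)$.*

*Proof.* Write (Cross), with states $\mathbf t$, as $q^{-1/n}\sum_{\mathbf s}R_{\mathbf{st}}\,(\mathbf s)$. Then $R_{\mathbf{st}}=R_{\mathbf{ts}}=R_{\mathbf s^*\mathbf t^*}$, and $c_{\mathbf s}=c_{\mathbf t}$ whenever $R_{\mathbf{st}}\neq0$.

Insert a positive crossing between two adjacent copies of $\gamma$. It can be removed by (Cross) at the heads or at the tails. Comparing the results shows that $\tau$, defined on the free algebra, kills the two-sided ideal generated by
$$\sum_{\mathbf s}u_{\mathbf{is}}R_{\mathbf{sj}}-\sum_{\mathbf s}R_{\mathbf{is}}u_{\mathbf{sj}},$$
where $\mathbf i,\mathbf j$ have length two. The choices $(\mathbf i,\mathbf j)=(ii,lj),(ki,jj),(ki,lj),(ki,jl)$ give the four relations (4). ∎

**Lemma 5.** *If $[n]!\ne0$, then $K^{[f]}=\tau(f(D))$ for every $f$. Moreover $K^{[y_1]}=K$ and $K^{[y_nf]}=K^{[f]}$.*

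*Proof.* Consider a web $w$ in a rectangle next to the wall. Say that $w$ *has matrix* $W$ if, with states $\mathbf t$, it equals $\sum_{\mathbf s}W_{\mathbf{st}}\,(\mathbf s)$ as a local identity. Composing webs multiplies their matrices, and placing them side by side takes tensor products.

Suppose $w$ has $m$ strands entering on the left and $m$ leaving on the right. Close it up along $K$, apply (Cap) $m$ times, and then remove $w$. This gives
$$\text{closure of }w=\sum_{\mathbf i,\mathbf j}c_{\mathbf i}^{-1}W_{\mathbf{ji}}\,\gamma_m(\mathbf j\,\mathbf i^*)=\tau(T_w),\qquad T_w:=\sum_{\mathbf i,\mathbf j}u_{\mathbf{ij}}W_{\mathbf{ji}}.$$
Placing webs side by side multiplies the elements $T_w$. A single strand gives $K=\tau(D_1)$.

The web $a_k'$ is the closure of the web $w_k$ consisting of a sink with $k$ left legs, joined by $n-k$ edges to a source with $k$ right legs. For the first two assertions it remains to show
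$$T_{w_k}=(-1)^{s_k}[k]!\,[n-k]!\,D_k.\tag{7}$$

A vertex with legs on both sides is obtained from the one in (Vertex) by bending its last legs to the right with nested cups. It therefore has matrix entries $v(\mathbf s\,\mathbf t^*)\,c_{\mathbf t}$. Multiplying two such matrices, we find that $w_k$ has matrix
$$W_{\mathbf{ji}}=\sum_{\mathbf p}v(\mathbf j\,\mathbf p)\,v(\mathbf i\,\mathbf p)\,c_{\mathbf p^*}c_{\mathbf i}.$$
A term is nonzero only when $\mathbf i,\mathbf j$ order the same $k$-set $I$ and $\mathbf p$ orders its complement.

Let $d$ count the pairs $p<i$ with $p\notin I$ and $i\in I$. Then $\ell(\mathbf i\,\mathbf p)=\ell(\mathbf i)+\ell(\mathbf p)+d$, and likewise for $\mathbf j$. Also $c_{\mathbf p^*}c_{\mathbf i}=q^{(n-1)/2}(-q)^e$, where
$$e=\sum_{i\in I}(n-i)+\sum_{p\notin I}(p-1)=n(n-1)-s_k-2d.$$
Indeed, the two sums count the pairs $x<y$ with $x\in I$ and with $y\notin I$, respectively. Substituting gives
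$$W_{\mathbf{ji}}=(-q)^{\ell(\mathbf i)+\ell(\mathbf j)-s_k}\sum_{\mathbf p}q^{2\ell(\mathbf p)}.\tag{8}$$
By (5),
$$T_{w_k}=(-q)^{-s_k}\sum_{|I|=k}[I|I]\sum_{\mathbf i}q^{2\ell(\mathbf i)}\sum_{\mathbf p}q^{2\ell(\mathbf p)},$$
and (2) turns this into (7).

Finally, $a_n'$ lies in a disc and is isotopic to $w_0$. By (8) its value is $(-1)^{s_n}[n]!$. So a copy of $a_n$ can be erased. ∎

**Proof of (b).** Let $\Phi$ be as in (a). Consider a word $u_{\mathbf{ij}}$ of length $m$ and the string link $\alpha=\gamma_m(\mathbf j\,\mathbf i^*)$. The map $F$ repeats each letter $N$ times, so Lemma 3 gives
$$\tau(u_{\mathbf{ij}})=c_{\mathbf i}(\eta)^{-1}\alpha\quad\text{at }\eta,\qquad\tau(Fu_{\mathbf{ij}})=c_{\mathbf i}(\omega)^{-N}\alpha^{\langle N\rangle}=c_{\mathbf i}(\eta)^{-1}\alpha^{(N)}\quad\text{at }\omega.$$

Choose neighbourhoods $U_t$ for the knots $K_t$, disjoint from each other and from $\beta$, with maps $\tau_t$. Cabling is done arc by arc, so
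$$\Phi\big(\beta\cup\tau_1(g_1)\cup\dots\cup\tau_r(g_r)\big)=\beta^{(N)}\cup\tau_1(Fg_1)\cup\dots\cup\tau_r(Fg_r).$$
This holds for words $g_t$, and hence by multilinearity for all $g_t\in A_\eta$. Take $g_t=f_t(D)$ and apply (6) and Lemma 5. The lemma applies at $\eta=\pm1$ as well, because there $[n]!=\pm n!$. ∎

## 5. Proof of (a)

Here $\hat\omega$ is an arbitrary root of unity. Versions of the next lemma appear in [Wa, §7] and [KLW, §6.3 and Appendix B], from which I take the idea of separating two endpoints by cutting their arc.

**Lemma 6.** *An instance of (Cup), (Cap) or (Cross) among string link diagrams at $\eta$ becomes a true identity at $\omega$ when each string link is replaced by its cable and the coefficients are kept.*

*Proof.* We work with flat cables and use Lemma 3. Suppose parallel strands have equal states at one end. Then at the other end
$$(\cdots ij\cdots)=\omega\,(\cdots ji\cdots)\qquad(i<j).\tag{9}$$
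To see this, insert a positive crossing next to the states $ji$, and remove it by (Cross) at either end.

*(Cup).* The $N$ nested cups have value $\delta_{i,\bar j}\,c_j(\omega)^N$. Multiplying by $\zeta$ gives $\delta_{i,\bar j}\,c_j(\eta)$.

*(Cap).* Opening $N$ nested caps gives $\sum_{\mathbf i}c_{\mathbf i}(\omega)^{-1}(\mathbf i\,\mathbf i^*)$. Both resulting cables have equal states at their far ends. By (9), sorting $\mathbf i$ into increasing order produces the factor $\omega^{-2\ell(\mathbf i)}$. By (3), only constant words survive. The number of arcs has grown by one, so their coefficients become $\zeta^{-1}c_i(\omega)^{-N}=c_i(\eta)^{-1}$.

*(Cross).* At $\eta$ the right side is $\eta^{\delta_{ij}-1/n}(ji)$. We may assume that the two strands belong to different arcs. Otherwise, on both sides of the relation, pull the middle of their common arc to another part of the wall and use the case (Cap).

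If $i\ge j$, removing the $N^2$ crossings gives the factor $\omega^{N^2(\delta_{ij}-1/n)}$, as required.

If $i<j$, remove the $N$ crossings between the cable with state $j$ and the adjacent strand with state $i$. Apart from the factor $\omega^{-N/n}$, the result is
$$(j^N\,i)+(\omega-\omega^{-1})\sum_{t=0}^{N-1}\omega^t\,(j^{N-1-t}\,i\,j^t\,j).$$
The first $N$ endpoints now belong to a cable with equal states at its far end. By (9), the correction term is a multiple of $(\omega-\omega^{-1})\sum_{t=0}^{N-1}\omega^{2t}=0$. Repeating this for all $N$ strands with state $i$ gives $\eta^{-1/n}(j^Ni^N)$. ∎

### Handlebodies

Build a surface $\Sigma$ from half-discs, whose straight sides are the walls, by attaching $h$ bands to their round sides. Delete the boundary outside the walls. Every essentially marked union of handlebodies with finitely many markings has the skein theory of the thickening of such a $\Sigma$.

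Let $H_q=A_q/(D_n-1)$, a Hopf algebra with antipode $S$. We use the following result, valid for every $\hat q$.

**Structure theorem** (Lê–Sikora [LS]; see also [KW, Theorems 2.1 and 2.2]).

1. *The skein algebra of a band with a wall at each end is $H_q$, the product being stacking in the framing direction. The generator $u_{ij}$ is the core, oriented from state $i$ to state $j$. The same stated arc with the opposite orientation is $\check u_{ij}=(-q)^{j-i}S(u_{\bar j\bar i})$.*
2. *Prolong the bands of $\Sigma$ disjointly to the walls. Their inclusion induces a linear isomorphism $\iota_q:H_q^{\otimes h}\to\mathscr S_q(\Sigma)$.*

In the language of [LS], the prolonged cores form a saturated system.

By (6), $F(D_n)=D_n^N$. So $F$ descends to a bialgebra map $H_\eta\to H_\omega$, which automatically commutes with antipodes. By (1), $F(\check u_{ij})=\check u_{ij}^{\,N}$. Define
$$\Phi_\Sigma=\iota_\omega\circ F^{\otimes h}\circ\iota_\eta^{-1}.$$
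Call a string link *standard* if it is the image of a tensor product of words in the $u_{ij}$ and $\check u_{ij}$. Cabling such a link repeats each letter $N$ times. Hence $\Phi_\Sigma(\beta)=\beta^{(N)}$ for standard $\beta$.

After isotopy, any string link $\beta$ is, apart from its states, a standard diagram with a tangle inserted next to each wall. Slice these tangles into cups, caps and crossings. By rotating crossings, we may assume that the two strands of each are equally directed.

Remove the slices one at a time, starting at the wall. A negative crossing is removed by reading (Cross) backwards, since at $\eta$ its right side is a single term with nonzero coefficient. Only string links occur in this process. Lemma 6 therefore gives
$$\beta=\sum_t\lambda_t\beta_t\quad\text{at }\eta,\qquad\beta^{(N)}=\sum_t\lambda_t\beta_t^{(N)}\quad\text{at }\omega,$$
with the same coefficients and with all $\beta_t$ standard. Thus $\Phi_\Sigma(\beta)=\beta^{(N)}$, which proves (a) for handlebodies.

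### The general case

We must show that every linear relation among string links in $\mathscr S_\eta(M)$ holds for their cables in $\mathscr S_\omega(M)$. Such a relation already holds in a compact essentially marked submanifold with finitely many markings. So assume that $M$ is of this kind.

Each component of $M$ has nonempty boundary, and so is a handlebody with 2-handles attached. Let $C$ be the union of the cocores of the 2-handles. These are arcs, which we choose to miss the markings. The handlebody case gives a map $\Phi_0$ for $M\setminus C$. For a web $w$ missing $C$, let $\Phi(w)$ be the image of $\Phi_0(w)$ in $\mathscr S_\omega(M)$.

A generic isotopy in $M$ is a sequence of isotopies in $M\setminus C$ and of moves $w\to w'$ that pass an edge through $C$ inside a small ball $B$. Reduce $w$ and $w'$ to string links as in §3, using the same paths to the markings, chosen to avoid $B\cup C$. In $\mathscr S_\eta(M\setminus C)$ this gives
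$$w=\sum_t\lambda_t\beta_t,\qquad w'=\sum_t\lambda_t\beta_t',$$
with $\beta_t$ and $\beta_t'$ isotopic in $M$. Their cables are then isotopic in $M$, so $\Phi(w)=\Phi(w')$.

Thus $\Phi$ is defined on isotopy classes of webs in $M$. It respects each defining relation, because the supporting ball and the rest of the web can be moved off $C$. By construction $\Phi(\beta)=\beta^{(N)}$ for every string link. This proves (a) and completes the proof of the theorem. ∎
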